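# The Secure Capacity Region of Two-User and Cyclic Gaussian MIMO Networks to Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Gaussian network with two transmitters, two receivers, at most $N$ antennas per node and arbitrary channel matrices. Each transmitter may send a confidential message and an open message to each receiver, and a multicast message to both. We show that the capacity region of these ten messages is within $O(N\log(2/\delta))$ bits per message of an explicit log-determinant polytope, provided that the phase of one link avoids a set of measure $\delta$. The implied constant is absolute, and the order of the gap cannot be improved. Special cases include the interference, X and multiple access wiretap channels and the wiretap channel with a helper. The theorem extends to $K$-user cyclic networks with a gap independent of $K$. The converse decomposes an arbitrary code into alignment chains of length at most four, and lattice codes realize these chains.

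## I. Introduction

Information-theoretic secrecy began with Shannon's cipher system [1] and the wiretap channel of Wyner [2] and Csiszár and Körner [3]. Liu et al. [4] formulated the interference channel with confidential messages, in which each receiver is an eavesdropper for the other user. Without secrecy, the capacity region of the two-user Gaussian interference channel is known to within a constant gap, for one antenna [5] and for many [6]. Niesen and Maddah-Ali [7] approximated the sum capacity of the single-antenna X channel outside an outage set, and Zhou and Yu [8] treated cyclic interference channels with weak or strong interference.

With secrecy, one must also decide how the transmitters should jam [9], and structured jamming can outperform Gaussian jamming [10]. Xie and Ulukus [11] found the secure degrees of freedom of the basic single-antenna networks. Their results were extended to particular antenna configurations [12]–[14] and to X networks [15]. Chen [16] identified a regime of the two-user interference channel in which a scheme without jamming is within a constant of the secure sum capacity. He later determined the secure sum generalized degrees of freedom (GDoF) of the symmetric channel [17]. For channels with a helper, see [18], [19]. As far as we know, none of this work approximates the whole secure capacity region for general link strengths or general matrices.

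This work gives such an approximation for every network with two transmitters and two receivers, with confidential and open messages present together. Eight signal patterns suffice. The rates assigned to them are limited only by one multiple access region at each receiver. The proof applies without change to a ring of $K$ users.

For the converse, we unroll the ring into an infinite line carrying independent copies of the codewords, and insert an auxiliary Gaussian variable at each receiver. Conditional mutual informations along the line then measure how much of each pattern a code contains. Copies of users appear in the replication bounds of [20], and alignment chains in [21]. Our decomposition is an entropic analogue of the two-filtration method for string modules [22]. The patterns themselves are those of [5], [11], [16] and close variants. The new points are that they suffice for all matrices and all these messages, and that they can be superimposed at a bounded loss.

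Section II describes the model, the polytope and the scheme. Section III states the results. Sections IV and V, with the appendices, contain the proofs, and Section VI concludes. We write $\mathbb I$, $\mathbb H$ and $\mathrm h$ for mutual information, entropy and differential entropy. Logarithms are to base 2, $(\cdot)^*$ is the conjugate transpose, and $\preceq$ is the semidefinite order. For a vector $\mathbf R$ and a number $g$, the vector $(\mathbf R-g)^+$ has entries $\max\{R_m-g,0\}$. Sets of phases are measured by $d\theta/2\pi$.

## II. System model and preliminaries

### A. Gaussian network

There are $K\ge2$ transmitters and $K$ receivers, indexed modulo $K$. Transmitter $j$ is heard by receivers $j$ and $j+1$:

$$y_k(t)=F_kx_k(t)+\omega_{k-1}G_{k-1}x_{k-1}(t)+z_k(t).\tag{1}$$

The matrices $F_j,G_j\in\mathbb C^{N\times N}$ are arbitrary, fixed and known to all nodes. Nodes with fewer than $N$ antennas are modelled by zero rows or columns. We set $\omega_j=\omega=e^{\sqrt{-1}\,\theta}$ if $j\equiv0\pmod K$, and $\omega_j=1$ otherwise. The noise is i.i.d. $\mathcal{CN}(0,I)$, and the inputs satisfy $\frac1n\sum_t\mathbb E[x_j(t)x_j(t)^*]\preceq I$. For $K=2$, (1) is the general fully connected two-user channel.

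Transmitter $j$ has a stochastic encoder and five independent uniform messages:

- a multicast message of rate $R_j^0$ for both of its receivers;
- open messages of rates $R_j^-$ and $R_j^+$ for receivers $j$ and $j+1$, respectively;
- confidential messages $s_j^-$ and $s_j^+$, of rates $S_j^-$ and $S_j^+$, for receivers $j$ and $j+1$, respectively.

The transmitters share no randomness. A rate vector $\mathbf R$ is achievable if the error probabilities tend to zero and

$$\mathbb I(s_{k-1}^-,s_k^+;y_k^n)=o(n)\quad\text{for all }k.\tag{2}$$

Secrecy is *strong* if the left side of (2) tends to zero. The capacity region $C(\theta)$ is the closure of the set of achievable vectors. It is convex by time sharing.

For $K=2$, familiar models arise by setting the unlisted rates to zero.

| Model | Rates |
|---|---|
| Interference channel with confidential messages | $S_1^-,S_2^-$ |
| Wiretap channel with a helper | $S_1^-$ |
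| Multiple access wiretap channel | $S_1^-,S_2^+$ |
| Confidential broadcast channel with a helper | $S_1^-,S_1^+$ |
| X channel with confidential messages | $S_1^\pm,S_2^\pm$ |

### B. Chains and the polytope

Extend the indices periodically to all integers. A *chain* $\tau$ consists of receiver positions $a,\dots,b$, the transmitters $a,\dots,b-1$ between them, and a label *free* or *silent* for each end. Its length is $b-a$. We use eight shapes:

- both ends free, with length 1, 2, 3 or 4;
- one end free and the other silent, with length 1 or 2.

Chains that differ by a shift by a multiple of $K$ are identified. The chains of lengths 1 and 2 with both ends free are called *single* and *pair* chains.

A *slot* is a pair $(\tau,i)$, where $i\in[a,b]$ is not a silent end. It belongs to receiver $i\bmod K$. The set $\mathcal S_k$ of slots of receiver $k$ has 20 elements.

For vectors $u_i,x_j\in\mathbb C^N$, with $u_i=0$ at a silent end, define

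$$q_\tau(u,x)=\sum_{j=a}^{b-1}\Big(|x_j|^2+|u_j-F_jx_j|^2+|u_{j+1}+G_jx_j|^2\Big).\tag{3}$$

This Hermitian form is positive definite. Let $Q_\tau$ be its matrix, and let $V_{\tau,i}$ be the diagonal block of $Q_\tau^{-1}$ belonging to $u_i$. Equivalently, $u_i^*V_{\tau,i}^{-1}u_i$ is the minimum of $q_\tau$ over the other variables. Multiplying a $G_j$ by a phase does not change $V_{\tau,i}$, since the variables to its right can be rotated. For a set $\mathcal S$ of slots, put $V_{\mathcal S}=\sum_{(\tau,i)\in\mathcal S}V_{\tau,i}$.

Assign a rate $r_\tau\ge0$ to each chain, and write:

- $e_j$ for the rate of the single chain $[j,j+1]$;
- $c_k$ for the rate of the pair chain $[k-1,k+1]$;
- $t_j^-$ for the total rate of the five non-single chains with a free left end at $j$;
- $t_j^+$ for the total rate of the five non-single chains with a free right end at $j+1$.

The polytope $\mathcal P$ consists of all $\mathbf R\ge0$ for which some choice of $(r_\tau)$ satisfies, for all $j$ and $k$,

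$$\sum_{(\tau,i)\in\mathcal S}r_\tau\le\log\det(I+V_{\mathcal S})\qquad\text{for all }\mathcal S\subseteq\mathcal S_k,\tag{4}$$

$$R_j^0+(R_j^-+S_j^--t_j^-)^++(R_j^++S_j^+-t_j^+)^+\le e_j,\tag{5}$$

$$S_j^-\le t_j^-,\qquad S_j^+\le t_j^+,\tag{6}$$

$$S_{k-1}^-+S_k^+\le t_{k-1}^-+t_k^+-c_k.\tag{7}$$

Condition (5) stands for four linear inequalities. The polytope does not depend on $\theta$.

### C. The scheme

Fix chain rates satisfying (4), and discard the chains of rate zero. Fix a representative of each remaining chain, and put $d=17N$.

*1) Beamformers.* The matrix $Q_\tau^{-1/2}$ has at most $9N$ columns. Append zero columns until it has $d$. Let $A_{\tau,i}$ and $B_{\tau,j}$ be its row blocks belonging to $u_i$ and $x_j$, with $A_{\tau,i}=0$ at a silent end. Then $A_{\tau,i}A_{\tau,i}^*=V_{\tau,i}$ for every slot, and (3) gives the operator norm bounds

$$\|B_{\tau,j}\|\le1,\qquad\|A_{\tau,j}-F_jB_{\tau,j}\|\le1,\qquad\|A_{\tau,j+1}+G_jB_{\tau,j}\|\le1.\tag{8}$$

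*2) Streams.* Choose a lattice $\Lambda_\tau\subset\mathbb C^d\cong\mathbb R^{2d}$ of covolume $\pi^d2^{-r_\tau}$. Let $v_{\tau,j}$, $a\le j<b$, be independent points of $\Lambda_\tau$ with probabilities proportional to $e^{-|v|^2}$. We call them *streams*. Each transmitter has at most 16 streams and sends

$$x_j=\frac15\sum_{\tau}\ \sum_{l\equiv j}\omega^{\lceil l/K\rceil}B_{\tau,l}v_{\tau,l}.\tag{9}$$

Put $w_{\tau,i}=v_{\tau,i}-v_{\tau,i-1}$, taking a stream outside the chain to be zero. By (8),

$$5y_k=\sum_{(\tau,i)\in\mathcal S_k}\omega^{\lceil i/K\rceil}A_{\tau,i}w_{\tau,i}+\eta_k.\tag{10}$$

Here $\eta_k$ is $5z_k$ plus at most 32 distinct streams, each multiplied by a matrix of norm at most one. Write $\mathbf w_k$ for the collection of the $w_{\tau,i}$ in (10).

*3) Data and jamming.* At a free end, $w_{\tau,i}$ is a single stream up to sign. These *end streams* carry data. All other streams are jamming signals.

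The *protected set* $\mathcal H_k$ contains the first streams of the chains counted in $t_{k-1}^-$ and the last streams of those counted in $t_k^+$, with one exception. Only one of the two streams of the pair chain $[k-1,k+1]$ is included, and either may be chosen. Thus $|\mathcal H_k|\le9$.

## III. Main results

**Theorem 1.** *There is an absolute constant $\kappa$ such that the following holds for all $K\ge2$, all $N\ge1$ and all channel matrices.*

*(a) For every $\theta$, if $\mathbf R\in C(\theta)$, then $(\mathbf R-99N)^+\in\mathcal P$.*

*(b) For every $\delta\in(0,1)$ there is a set $\mathcal E$ of phases, of measure at most $\delta$, such that*

$$\mathbf R\in\mathcal P,\quad\theta\notin\mathcal E\quad\Longrightarrow\quad\big(\mathbf R-\kappa N\log(2/\delta)\big)^+\in C(\theta).$$

*These rates are achieved with strong secrecy. If $K\ge5$, the conclusion holds for every $\theta$, with gap $\kappa N$.*

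*Proof.* Part (a) follows from Lemma 1, as shown in Remark 2 of Section IV. Part (b) follows from Lemmas 3 and 4, as shown in Remark 3 of Section V. ∎

For two users, the exceptional set cannot be removed, and the dependence on $N$ and $\delta$ has the right order.

**Theorem 2.** *Let $K=2$ and $0<\delta\le1/4$. For every $N$ there are channel matrices for which $\max_{\mathcal P}S_1^-$ exceeds $\max_{C(\theta)}S_1^-$ by at least $N\log(1/\delta)-5N$ on a set of phases of measure greater than $\delta$.*

Theorem 2 and the corollaries below are proved in Appendix D. The first corollary concerns the MIMO version of the channel studied in [16], [17].

**Corollary 1 (Interference channel).** *Suppose that only the messages $s_j^-$ are present. Keep three chains for user $j$, all with a free left end at $j$: the two with a silent right end, and the pair chain. Consider the region in which $S_j^-$ is at most the sum of these three chain rates, subject to (4). Theorem 1 holds for this region, with larger absolute constants. If $K\ge3$, no phases need be excluded and the gap is $O(N)$.*

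For one antenna, the region can be read off from the link strengths. Let $|F_j|^2=P^{f_j}$ and $|G_j|^2=P^{g_j}$, where $P\ge1$ and $f_j,g_j\ge0$. For a chain $[a,b]$, set $\lambda_a$ and $\rho_b$ equal to $\infty$ at a free end and to $0$ at a silent end. Define

$$\lambda_{j+1}=\big(g_j-(f_j-\lambda_j)^+\big)^+,\qquad\rho_j=\big(f_j-(g_j-\rho_{j+1})^+\big)^+.\tag{11}$$

The *level* of the slot $(\tau,i)$ is $\min\{\lambda_i,\rho_i\}$. Let $\mathcal D$ be the polytope obtained by replacing the right side of (4) by the largest level in $\mathcal S$.

**Corollary 2 (GDoF region).** *For $N=1$, Theorem 1 holds with $(\log P)\mathcal D$ in place of $\mathcal P$, with larger absolute constants. For almost every $\theta$, the region $C(\theta)/\log P$ converges to $\mathcal D$ as $P\to\infty$ through powers of two.*

**Corollary 3 (Symmetric X channel).** *Let $K=2$, $f_j=1$ and $g_j=\alpha$, with four confidential messages. In the sense of Corollary 2, the secure sum GDoF is*

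$$d_{\rm sum}(\alpha)=\begin{cases}2(1-\alpha),&0\le\alpha\le2/3,\\2(2\alpha-1),&2/3\le\alpha\le4/5,\\2-\alpha,&4/5\le\alpha\le1,\end{cases}$$

*and $d_{\rm sum}(\alpha)=\alpha\,d_{\rm sum}(1/\alpha)$ for $\alpha>1$.*

Comparison with [17] shows that, for $\alpha\le1$, the cross messages increase the secure sum GDoF exactly when $\alpha>3/4$.

**Remark 1.** Under a total power constraint $\frac1n\sum_t\mathbb E|x_j(t)|^2\le1$, part (a) is unchanged. For part (b), apply the theorem to the matrices divided by $\sqrt N$. Each $V_{\tau,i}$ shrinks by a factor of at most $N$, so the gap grows by $O(N\log N)$.

## IV. Converse

The following lemma extracts chain rates from an arbitrary code.

**Lemma 1.** *Suppose that a sequence of codes achieves $\mathbf R$ at some phase $\theta$. For each blocklength $n$ there are weights $\mu_\tau\ge0$ such that (5)–(7) hold up to $o(1)$ with $r_\tau=\mu_\tau/n$, and*

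$$\frac1n\sum_{(\tau,i)\in\mathcal S}\mu_\tau\le\log\det(I+V_{\mathcal S})+9N|\mathcal S|\qquad\text{for all $k$ and all }\mathcal S\subseteq\mathcal S_k.\tag{12}$$

**Remark 2 (Proof of Theorem 1(a)).** Put $r_\tau=(\mu_\tau/n-9N)^+$. Applying (12) to the slots of $\mathcal S$ with positive rate gives (4). Each linear inequality in (5)–(7) bounds a sum of message rates by a nonnegative combination of chain rates whose coefficients sum to at most 11. That combination has dropped by at most $99N$. Hence $(\mathbf R-99N-o(1))^+\in\mathcal P$, and $\mathcal P$ is closed.

We now prove Lemma 1.

### A. Unrolling the network

Absorb $\omega_j$ into $G_j$. For every integer $j$, take an independent copy of the messages and the codeword $X_j$ of transmitter $j\bmod K$. For every integer $i$, let the *probe* $U_i$ be a sequence of $n$ i.i.d. $\mathcal{CN}(0,nI)$ vectors. Let $Z_j^\pm$ be sequences of i.i.d. $\mathcal{CN}(0,I/2)$ vectors. All these objects are independent. Define $O_j=(O_j^-,O_j^+)$ by

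$$O_j^-=U_j-F_jX_j-Z_j^-,\qquad O_j^+=U_{j+1}+G_jX_j+Z_j^+,$$

and write $O_{[a,b)}=(O_a,\dots,O_{b-1})$. We use three properties of this construction.

First, $Y_k=O_{k-1}^+-O_k^-$ and the messages of copies $k-1$ and $k$ have the same joint law as in the original network. So decodability and (2) hold at every position.

Second, there is a Markov property:

**(M)** Given $U_i$, the probes, messages and observations $O_j$ to the left of position $i$ are independent of those to its right. Here copy $j$ and $O_j$ lie between positions $j$ and $j+1$.

Third, for any collection $W$ of messages,

$$\mathbb I(W;O_j)=O(1),\qquad\mathbb I(W;O_{k-1},O_k)\le\mathbb I(W;Y_k)+O(1).\tag{13}$$

To see the second bound, note that $(O_{k-1},O_k)$ is equivalent to $(Y_k,O_{k-1}^-,O_k^-,O_k^+)$. The last three entries are signals of bounded power, each added to a different probe. These probes are independent of $W$, $Y_k$ and the signals. The three entries therefore contribute at most $3nN\log(1+O(1/n))=O(1)$. The first bound is proved in the same way.

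### B. The weights

At position $i$, define two increasing sequences of observations. For $0\le p\le5$, let $\mathcal L_p=O_{[i-p,i)}$ and $\mathcal R_p=O_{[i,i+p)}$. Continue with

$$\mathcal L_6=(\mathcal L_5,U_{i-2}),\qquad\mathcal L_7=(\mathcal L_6,U_{i-1}),\qquad\mathcal L_8=(\mathcal L_7,U_i),$$

$$\mathcal R_6=(\mathcal R_5,U_{i+2}),\qquad\mathcal R_7=(\mathcal R_6,U_{i+1}),\qquad\mathcal R_8=(\mathcal R_7,U_i).$$

A *cell* is a pair $(p,q)\in\{0,\dots,7\}^2$ other than $(7,7)$. Its *mass* is

$$m_i(p,q)=\mathbb I(\mathcal L_{p+1};\mathcal R_{q+1}\mid\mathcal L_p,\mathcal R_q).$$

Each quantity in the following table equals the total mass of the listed cells at position $a+p$, **for each** listed value of $p$.

| Quantity | Definition | Cells at position $a+p$ |
|---|---|---|
| $\mu(a,b)$, $1\le b-a\le4$ | $\mathbb I(O_{a-1};O_b\mid O_{[a,b)})$ | $(p,b-a-p)$, for $0\le p\le b-a$ |
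| $\nu_1^-(a)$ | $\mathbb I(O_{a-1};U_a\mid O_a,U_{a+1})$ | $(0,7)$, for $p=0$ |
| $\nu_2^-(a)$ | $\mathbb I(O_{a-1};U_{a+1}\mid O_{[a,a+2)},U_{a+2})$ | $(p,6+p)$, for $p=0,1$ |
| $\chi^-(a)$ | $\mathbb I(O_{a-1};U_{a+2}\mid O_{[a,a+5)})$ | $(p,q)$ with $5-p\le q\le5+p$, for $p=0,1,2$ |

The first row holds by definition. In the second and third rows, (M) removes the variables to the right of $U_{a+1}$ and $U_{a+2}$, respectively. In the last row, the chain rule sums the masses to

$$\mathbb I(O_{a-1};\mathcal R_{6+p}\mid O_{[a,a+5)}).$$

The rightward sequence $\mathcal R_{6+p}$ at position $a+p$ adds to the conditioning only $U_{a+2}$ and variables to its right. So (M) reduces this expression to $\chi^-(a)$.

Define $\nu_1^+(b)$, $\nu_2^+(b)$ and $\chi^+(b)$ by reflecting the line. They occupy the transposed cells at positions $b-p$.

Now assign the weights.

- A chain $[a,b]$ with both ends free and length 1, 3 or 4 has weight $\mu(a,b)$.
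- The pair chain $[a,a+2]$ has weight $\mu(a,a+2)+\chi^-(a)+\chi^+(a+2)$.
- A chain of length $\ell$ with one silent end has weight $\nu_\ell^-(a)$ if its free end is $a$, and $\nu_\ell^+(b)$ if its free end is $b$.

The weights are invariant under shifts by $K$.

Fix a position $k$, and shift each slot of $\mathcal S_k$ so that it lies at $k$. The table gives the following three facts.

1. The weight of the slot's chain is the total mass of at most seven cells at $k$.
2. Different slots use different cells. Indeed, the quantities $\mu(a,b)$ use distinct cells with $p+q\le4$. The quantities with a minus sign partition the cells with $p\le2$ and $p+q\ge5$, and those with a plus sign use the transposes.
3. For each cell used by a slot of the chain $[a,b]$, the conditioning $(\mathcal L_p,\mathcal R_q)$ contains $O_{[a,b)}$ and the probe at the silent end, if there is one.

These facts imply (12), by Lemma 2 below.

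### C. Bounding the message rates

Let $\bar e_j,\bar c_k,\bar t_j^\pm$ be the quantities of Section II-B computed from the weights. For $q=1,2,3$, put

$$J_a^-(q)=\mathbb I(O_{a-1};U_a\mid O_{[a,a+q)}),\qquad J_b^+(q)=\mathbb I(O_b;U_b\mid O_{[b-q,b)}).$$

The chain rule and (M) give $J_a^-(q)=\sum_{q'=q}^7m_a(0,q')$. From the table and its reflection,

$$\begin{aligned}J_j^-(1)&=\bar e_j+J_j^-(2),&J_j^-(2)&=\bar t_j^--\chi^+(j+2),\\J_{j+1}^+(1)&=\bar e_j+J_{j+1}^+(2),&J_{j+1}^+(2)&=\bar t_j^+-\chi^-(j-1),\\J_{k+1}^+(3)&=\bar t_k^+-\bar c_k+\chi^+(k+1).\end{aligned}\tag{14}$$

For any messages $W$ of copies $a,\dots,a+q-1$, property (M) gives $\mathbb I(W;O_{a-1}\mid O_{[a,a+q)})\le J_a^-(q)$. Hence

$$\mathbb H(W\mid O_{[a,a+q)})\le J_a^-(q)+\mathbb H(W\mid O_{[a-1,a+q)}).\tag{15}$$

The reflected inequality holds with $J^+$. By Fano's inequality, a message for receiver $k$ has entropy $o(n)$ given $(O_{k-1},O_k)$. Omitting $o(n)$ terms, we obtain

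$$n(R_j^0+R_j^-+S_j^-)\le J_j^-(1)\le\bar e_j+\bar t_j^-,\tag{16}$$

$$n(R_j^0+R_j^-+S_j^-+R_j^++S_j^+)\le J_j^-(1)+J_{j+1}^+(2)\le\bar e_j+\bar t_j^-+\bar t_j^+,\tag{17}$$

$$nS_j^-\le\mathbb H(s_j^-\mid O_j,O_{j+1})\le J_j^-(2)\le\bar t_j^-,\tag{18}$$

$$n(S_{k-1}^-+S_k^+)\le\mathbb H(s_{k-1}^-,s_k^+\mid O_{k-1},O_k)\le J_{k-1}^-(2)+J_{k+1}^+(3)=\bar t_{k-1}^-+\bar t_k^+-\bar c_k.\tag{19}$$

Here (16) uses (13) and (15). For (17), apply (15) to all five messages, and then apply its reflection to the two messages not decoded at receiver $j$. The first inequalities in (18) and (19) use (2) and (13). The next step in (18) is (15), and the next step in (19) is (15) followed by its reflection. The last step in each line is (14). The reflections of (16) and (18) hold as well.

Finally, the multicast message $W$ of copy $j$ is decodable both from $(O_{j-1},O_j)$ and from $(O_j,O_{j+1})$. So, again up to $o(n)$,

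$$nR_j^0\le\mathbb I(W;O_{j-1}\mid O_j)\le\mathbb I(O_{j+1};O_{j-1}\mid O_j)=\bar e_j.$$

These are all the inequalities in (5)–(7). It remains to supply the lemma used for (12).

**Lemma 2.** *Let $\mathcal S\subseteq\mathcal S_k$ be nonempty, and let $\mathcal C$ be the set of cells used by its slots. Then*

$$\sum_{(p,q)\in\mathcal C}m_k(p,q)\le n\log\det(I+4V_{\mathcal S})+nN|\mathcal C|.$$

*Proof.* See Appendix A. ∎

Since $|\mathcal C|\le7|\mathcal S|$ and $\log\det(I+4V)\le\log\det(I+V)+2N$, inequality (12) follows. This completes the proof of Lemma 1.

## V. Achievability

Write (10) as $5y_k=M_k\mathbf w_k+\eta_k$, and define

$$\Theta_k=\sum_{\mathbf w}e^{-|\mathbf w|^2-|M_k\mathbf w|^2},\qquad\Delta_k=\log\Theta_k+(32d+57N)\log e.$$

The sum is over the product of the lattices $\Lambda_\tau$, with one factor for each slot of receiver $k$. Put

$$\sigma_j=\Delta_j+\Delta_{j+1}+1,\qquad L_j=28d+16(\sigma_{j-1}+\sigma_j+\sigma_{j+1})+1.$$

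**Lemma 3.** *Fix the lattices and the protected sets. Every end stream $v_{\tau,j}$ can carry an independent message of rate $(r_\tau-L_j)^+$, decoded by the receiver at each free end where the stream appears. For every $k$, the messages carried by $\mathcal H_k$ are jointly and strongly secret from receiver $k$.*

**Lemma 4.** *Draw the lattices independently from the invariant probability measures on lattices of the prescribed covolumes. There is an absolute constant $C_0$ with the following properties.*

*(i) If $K\le4$, there is a set $\mathcal E$ of measure at most $\delta$, independent of the chain rates, such that $\mathbb E\Theta_k\le9^N(8C_0/\delta)^{8N}$ for all $k$ and all $\theta\notin\mathcal E$.*

*(ii) If each chain of positive rate has at most one slot at each receiver, then $\mathbb E\Theta_k\le9^N2^{20}$ for all $k$ and $\theta$.*

The hypothesis of (ii) always holds for $K\ge5$. Lemma 4 is proved in Appendix B.

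**Remark 3 (Proof of Theorem 1(b)).** Let $\mathbf R\in\mathcal P$, with chain rates $(r_\tau)$. By (6) and (7), there are $\xi_k\in[0,1]$ such that

$$S_{k-1}^-\le t_{k-1}^--\xi_kc_k,\qquad S_k^+\le t_k^+-(1-\xi_k)c_k.$$

Protect the last stream of the pair chain $[k-1,k+1]$ for a fraction $\xi_k$ of the time, and its first stream otherwise.

If the losses $L_j$ were zero, the confidential messages would fit in the protected streams. The open messages would use the remaining capacity of the end streams. By (5), their excess would fit in the single chain together with the multicast message. Unused capacity is filled with local random bits.

Each message is spread over at most six streams, so restoring the losses costs a message of transmitter $j$ at most $6L_j$. By convexity of the achievable region, we may average over the lattices, and the loss is then at most $6\,\mathbb EL_j$. Since $\mathbb E\log\Theta_k\le\log\mathbb E\Theta_k$, Lemma 4 bounds this loss by $\kappa N\log(2/\delta)$ in case (i) and by $\kappa N$ in case (ii).

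We now prove Lemma 3. Two standard consequences of Poisson summation are needed [23]. For a full-rank lattice $\Lambda\subset\mathbb C^D$, a positive definite quadratic form $\phi$ and any vector $t$,

$$\sum_{v\in\Lambda}e^{-\phi(v-t)}\le\sum_{v\in\Lambda}e^{-\phi(v)},\qquad\sum_{v\in\Lambda}e^{-|v|^2}\ge\frac{\pi^D}{\operatorname{covol}\Lambda}.\tag{20}$$

The first inequality shows that each stream satisfies $\mathbb E\,e^{2\operatorname{Re}(t^*v)}\le e^{|t|^2}$. Streams are therefore subgaussian, with mean zero and $\mathbb Evv^*\preceq I$. It follows that

$$\mathbb Ex_jx_j^*\preceq\tfrac{16}{25}I,\qquad\mathbb E\eta_k\eta_k^*\preceq57I,\qquad\mathbb E|\mathbf w_k|^2\le32d.$$

*Entropy.* Let $Z_\tau=\sum_{v\in\Lambda_\tau}e^{-|v|^2}$. The largest probability of a stream value is $1/Z_\tau$, so (20) gives

$$\mathbb H(v_{\tau,j})\ge\log Z_\tau\ge r_\tau.\tag{21}$$

*Decoding.* Given $y_k$, consider the test distribution for $\mathbf w_k$ proportional to $\exp(-|\mathbf w|^2-|5y_k-M_k\mathbf w|^2)$. Completing the square and using (20) shows that its normalizing sum is at most $\Theta_k$. Entropy is at most cross entropy, so

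$$\mathbb H(\mathbf w_k\mid y_k)\le\log\Theta_k+\big(\mathbb E|\mathbf w_k|^2+\mathbb E|\eta_k|^2\big)\log e\le\Delta_k.\tag{22}$$

*Leakage.* For distinct streams $v,v'$ of one chain, the cross-entropy bound gives $\mathbb H(v'-v)\le\log Z_\tau+2d\log e$. By (21),

$$\mathbb I(v;v'-v)=\mathbb H(v'-v)-\mathbb H(v')\le3d.$$

Because $K\ge2$, the entries of $\mathbf w_k$ involve disjoint sets of streams. A member of $\mathcal H_k$ either does not occur in $\mathbf w_k$, or occurs in a difference with a stream outside $\mathcal H_k$. This is why only one stream of the pair chain is protected. Hence $\mathbb I(\mathcal H_k;\mathbf w_k)\le27d$. Since $\mathbf w_k$ is a function of the streams,

$$\mathbb I(\mathcal H_k;y_k)\le\mathbb I(\mathcal H_k;\mathbf w_k)+\mathbb I(\text{all streams};\eta_k)\le27d+N\log\tfrac{57}{25}\le28d.\tag{23}$$

Appendix C converts (21)–(23) into the codes claimed in Lemma 3.

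## VI. Conclusion and discussion

Eight chain shapes determine the capacity region of two-user and cyclic Gaussian MIMO networks to within a constant gap, with or without secrecy. The converse holds for every code and every phase. Jamming in the scheme consists of the streams that lie at no free end, so deciding how much to jam becomes a finite linear program.

The result has three limitations. The constant $\kappa$ is large, and we have not tried to reduce it. The capacity at the exceptional phases remains undetermined. Finally, the converse uses the fact that every node has two neighbors, so it does not cover fully connected networks with three or more users.

## Appendix A. Proof of Lemma 2

Write $U=U_k$ and $V=V_{\mathcal S}$, and note that $V$ is positive definite. Let $T=U+\Xi$, where $\Xi$ is a sequence of i.i.d. $\mathcal{CN}(0,V)$ vectors independent of everything else. Let $m^T(p,q)$ be the mass of a cell with $T$ added to the conditioning. By the chain rule and the independence of $\Xi$,

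$$m_k(p,q)\le m^T(p,q)+\mathbb I(U;T\mid\mathcal L_p,\mathcal R_q).\tag{24}$$

We first bound the last term for a cell used by a slot $(\tau,k)$. Write $q_\tau(\zeta)=|D\zeta|^2$, where $D$ lists the three kinds of terms in (3), so that $Q_\tau=D^*D$. Let $\zeta(t)$ collect the probes and codeword symbols of the chain at time $t$, omitting the probe at a silent end.

By fact 3 of Section IV-B, the conditioning determines $D\zeta(t)+\epsilon(t)$, where $\epsilon(t)$ has blocks $-X_j(t)$, $-Z_j^-(t)$ and $Z_j^+(t)$. Indeed, the first kind of entry is zero, and the others are the observations $O_j^\pm(t)$, with any silent probe subtracted.

The blocks of $\epsilon(t)$ are independent, so its time-averaged covariance is at most $I$. The least-squares estimate of $\zeta(t)$ has error $Q_\tau^{-1}D^*\epsilon(t)$, whose time-averaged covariance is at most $Q_\tau^{-1}$. In particular, the conditioning yields an estimate $\hat U$ of $U$ with time-averaged error covariance at most $V_{\tau,k}\preceq V$. The Gaussian maximum entropy bound gives

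$$\mathbb I(U;T\mid\mathcal L_p,\mathcal R_q)\le\mathrm h(T-\hat U)-\mathrm h(\Xi)\le n\log\frac{\det(2V)}{\det V}=nN.\tag{25}$$

Next, sum the conditional masses over *all* cells:

$$\sum_{(p,q)}m^T(p,q)=\mathbb I(\mathcal L_7;\mathcal R_7\mid T)+\mathbb I(U;\mathcal R_7\mid\mathcal L_7,T)+\mathbb I(U;\mathcal L_7\mid\mathcal R_7,T)\tag{26}$$

$$=\mathbb I(U;\mathcal L_7,\mathcal R_7\mid T)\tag{27}$$

$$\le\mathbb I(U;\,U+Z_{k-1}^+,\,U-Z_k^-\mid T)\tag{28}$$

$$\le n\log\det(I+4V).\tag{29}$$

Here (26) is the chain rule, and (27) holds because $\mathcal L_7$ and $\mathcal R_7$ are independent given $(U,T)$. Step (28) holds because $(\mathcal L_7,\mathcal R_7)$ is a function of the two displayed observations and of variables independent of $(U,T,Z_{k-1}^+,Z_k^-)$.

For (29), the average $U+\bar Z$ of the two observations is a sufficient statistic, and $\bar Z$ has covariance $I/4$. Moreover, $\mathrm h(U+\bar Z\mid T)\le\mathrm h(\bar Z-\Xi)$.

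Masses are nonnegative, so summing (24) over $\mathcal C$ and using (25) and (29) proves the lemma. ∎

## Appendix B. Proof of Lemma 4

We use the mean value theorem of Siegel and Rogers [24]. For a random lattice of covolume $\gamma$ in $\mathbb R^D$, an integer $s<D$ and a nonnegative measurable function $\varphi$,

$$\mathbb E\sum_{y_1,\dots,y_s\in\Lambda\ \text{linearly independent}}\varphi(y_1,\dots,y_s)=\gamma^{-s}\int\varphi.\tag{30}$$

Fix $k$. A chain $\tau$ that meets receiver $k$ has $n_\tau\le3$ slots there, spaced $K$ apart. Denote their matrices $A_{\tau,i}$ by $A_\tau^{(0)},\dots,A_\tau^{(n_\tau-1)}$. Up to a common phase, the corresponding part of $M_k$ is

$$\mathbf A_\tau(\omega)=\big[A_\tau^{(0)},\ \omega A_\tau^{(1)},\ \dots,\ \omega^{n_\tau-1}A_\tau^{(n_\tau-1)}\big].$$

*The mean.* For a tuple in $\Lambda_\tau^{n_\tau}$, let $T_\tau$ be the smallest rational subspace of $\mathbb R^{n_\tau}$ such that the tuple lies in $T_\tau\otimes\mathbb R^{2d}$. Let $b_1,\dots,b_s$ be a basis of the lattice $T_\tau\cap\mathbb Z^{n_\tau}$. The tuples with this subspace are, uniquely, the sums $\sum_lb_l\otimes y_l$ with linearly independent $y_l\in\Lambda_\tau$.

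Let $h(T_\tau)\ge1$ be the covolume of $T_\tau\cap\mathbb Z^{n_\tau}$ in $T_\tau$, with $h(\{0\})=1$. Let $\Pi_\tau$ be the orthogonal projection onto $T_\tau$. For $T=(T_\tau)_\tau$, put $h_T=\prod_\tau h(T_\tau)$. Applying (30) to each chain and evaluating the Gaussian integral gives

$$\mathbb E\Theta_k=\sum_T\frac{2^{\sum_\tau r_\tau\dim T_\tau}}{h_T^{2d}\,\det\!\big(I+\sum_\tau\mathbf A_\tau(\omega)(\Pi_\tau\otimes I_d)\mathbf A_\tau(\omega)^*\big)}.\tag{31}$$

The factor $h_T^{2d}$ is the Jacobian of the maps $(y_l)\mapsto\sum_lb_l\otimes y_l$.

*The determinant.* Take the reduced echelon basis $t^1,\dots,t^s$ of $T_\tau$. The first nonzero entry of $t^l$ equals 1, and we call its index $\nu_l$. By Cramer's rule, every entry is a ratio of two $s\times s$ minors of the integer matrix $[b_1,\dots,b_s]$. The denominator is a nonzero integer, and the numerator is at most $h(T_\tau)$ in absolute value. Consequently

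$$\sum_lt^l(t^l)^{\mathsf T}\preceq9h(T_\tau)^2\,\Pi_\tau.$$

Let $M_T(\omega)$ be the block row formed, over all $\tau$ and $l$, by the matrices

$$\sum_{\nu\ge\nu_l}t^l_\nu\,\omega^{\nu-\nu_l}A_\tau^{(\nu)}.$$

It is a matrix polynomial of degree at most two. For $|\omega|=1$, the determinant in (31) is at least

$$(9h_T^2)^{-N}\det\big(I+M_T(\omega)M_T(\omega)^*\big).\tag{32}$$

At $\omega=0$ we have $M_T(0)M_T(0)^*=V_{\mathcal S}$, where $\mathcal S$ is the set of slots indexed by the $\nu_l$. It contains exactly $\dim T_\tau$ slots of each chain $\tau$. Define

$$f_T(\omega)=\frac{\det\big(I+M_T(\omega)M_T(0)^*\big)}{\det(I+V_{\mathcal S})}.$$

This polynomial has degree at most $2N$ and satisfies $f_T(0)=1$. Apply the Cauchy–Binet formula and the Cauchy–Schwarz inequality to $[I,M_T(\omega)]$ and $[I,M_T(0)]$, and then use (4). This gives

$$\det\big(I+M_T(\omega)M_T(\omega)^*\big)\ge|f_T(\omega)|^2\det(I+V_{\mathcal S})\ge|f_T(\omega)|^2\,2^{\sum_\tau r_\tau\dim T_\tau}.\tag{33}$$

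Since $2d-2N=32N$, equations (31)–(33) yield

$$\mathbb E\Theta_k\le9^N\Phi_k(\theta),\qquad\Phi_k(\theta)=\sum_Th_T^{-32N}|f_T(\omega)|^{-2}.$$

Under the hypothesis of (ii), every $f_T$ is constant and there are at most $2^{20}$ terms, each equal to 1. This proves (ii).

*The exceptional phases.* For (i), extend the sum $\Phi_k$ to all chains, including the discarded ones. This only adds terms, and it makes $\Phi_k$ independent of the rates.

Factor $f_T(\omega)=\prod_{l=1}^{2N}(1-\zeta_l\omega)$, allowing $\zeta_l=0$. We have $|1-\zeta\omega|\ge|\sin(\theta+\arg\zeta)|$, and the mean of $|\sin\theta|^{-1/2}$ is at most 2. By Hölder's inequality, the mean of $|f_T|^{-1/(4N)}$ is therefore at most 2. Subadditivity of $x\mapsto x^{1/(8N)}$ gives

$$\int\Phi_k(\theta)^{1/(8N)}\frac{d\theta}{2\pi}\le2\sum_Th_T^{-4}\le2C_0,\qquad C_0=\Big(2+2\sum_{b\in\mathbb Z^3\setminus\{0\}}|b|^{-4}\Big)^{20}<\infty.$$

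The last bound holds because a proper nonzero rational subspace in dimension at most three is a line or a plane. Its value of $h$ is the length of its primitive direction or normal vector.

By Markov's inequality, $\Phi_k>(8C_0/\delta)^{8N}$ on a set of measure at most $\delta/4$. The union of these sets over the $K\le4$ receivers is $\mathcal E$. ∎

## Appendix C. Completion of the proof of Lemma 3

We follow the random binning method of [25], and use the leftover hash lemma [26] in the following form. Let $X$ be countably valued, let $E$ be arbitrary, and let $D$ take at most $2^\beta$ values. Let $\varphi$ be an independent, uniformly random map into a set of size $2^\gamma$. Compare the law of $(\varphi(X),E,D)$ with the product of the uniform law and the law of $(E,D)$. For every $h$, their total variation distance has mean over $\varphi$ at most

$$\Pr[p(X\mid E)>2^{-h}]+2^{(\beta+\gamma-h)/2}.\tag{34}$$

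Suppose that $(X,E)$ consists of $n$ i.i.d. copies and that $h/n$ is fixed below the single-letter conditional entropy. Then the first term is exponentially small, by the Chernoff bound for the lower tail of a sum of nonnegative variables.

Take $n$ i.i.d. copies of the scheme. For each end stream $v=v_{\tau,j}$ with $r_\tau>L_j$, apply independent random maps to $v^n$. These produce a message $W_v$ of rate $r_\tau-L_j$ and a syndrome $D_v$ of rate $\sigma_j$. The other streams remain i.i.d. Three conclusions follow.

1. Each intended receiver $k$ recovers $v^n$ from $(y_k^n,D_v)$ with vanishing error probability. This is Slepian–Wolf decoding, since $\sigma_j>\mathbb H(v\mid y_k)$ by (22).
2. The pair $(W_v,D_v)$ is exponentially close to uniform. This follows from (34), since $r_\tau-L_j+\sigma_j<\mathbb H(v)$ by (21).
3. The messages on $\mathcal H_k$ are exponentially close to being jointly uniform and independent of $y_k^n$ and all syndromes.

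For the third claim, apply (34) to each message-carrying $v\in\mathcal H_k$. Let $E$ consist of $y_k^n$ and the other streams of $\mathcal H_k$, and let $D$ consist of the syndromes of transmitters $k-1$ and $k$. By (21) and (23), the single-letter conditional entropy of $v$ given $E$ is at least $r_\tau-28d$. The rate of $D$ is at most $16(\sigma_{k-1}+\sigma_k)$, so the definition of $L_j$ leaves a margin of at least one bit. The triangle inequality gives joint secrecy. The remaining syndromes are independent of all these variables.

By the second claim, the joint law changes by an exponentially small amount if we reverse the order of sampling. We first draw all messages and syndromes uniformly, and then draw each $v^n$ from its conditional law. Each transmitter can do this on its own.

Let a transmitter send zero whenever $\sum_tx_j(t)x_j(t)^*\npreceq nI$. This event has exponentially small probability, because the i.i.d. inputs are subgaussian with covariance at most $\frac{16}{25}I$. The power constraint now holds for every realization.

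By Markov's inequality, we can fix the maps and the syndromes so that the error probabilities vanish and all the secrecy distances remain exponentially small. The messages have $O(n)$ bits, so continuity of entropy shows that the leaked mutual information tends to zero. ∎

## Appendix D. Proofs of Theorem 2 and the corollaries

*Theorem 2.* Let all four matrices be $\sqrt P\,I$, where $P=(4\delta)^{-2}$. The phases with $|\theta|\le P^{-1/2}$ have measure $4\delta/\pi>\delta$. For these phases, Fano's inequality and (2) give, up to $o(n)$,

$$nS_1^-\le\mathbb I(s_1^-;y_1^n\mid y_2^n)\le\mathrm h(y_1^n-y_2^n)-\mathrm h(z_1^n)\le nN\log(2+P|\omega-1|^2)\le nN\log3.$$

For the pair chain $[1,3]$, substitute $u_1=-u_2=u_3=u$ and $x_1=-x_2=u/\sqrt P$ in (3). The form equals $2|u|^2/P$, so all three matrices $V_{\tau,i}$ are at least $(P/2)I$. Using this chain alone shows that $\mathcal P$ contains a point with $S_1^-=\frac N2\log(1+P/2)$. This exceeds $N\log3$ by at least $N\log(1/\delta)-5N$. ∎

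*Corollary 1.* The stated region lies in $\mathcal P$. For the reverse direction, start with a point of $\mathcal P$ and discard the chains not counted in any $t_j^-$. Transfer the rates of the chains of lengths 3 and 4 to the pair chain with the same left end.

Dropping terms from (3) can only increase $V_{\tau,i}$, and at most three chains are merged into one. So (4) is violated by at most $N\log3$, and reducing each chain rate by this amount restores it. For $K\ge3$, the retained chains meet each receiver at most once, so Lemma 4(ii) applies. ∎

*Corollary 2.* Fix $u_j=1$, and let $\pi_j$ be the minimum of the terms of (3) to the right of position $j$. At a free right end, $\pi_b=0$. Minimizing one variable at a time gives

$$\pi_j=\Big(1+\frac{P^{f_j}}{1+P^{g_j}\pi'_{j+1}}\Big)^{-1}.$$

Here $\pi'_{j+1}=1$ if $j+1$ is a silent end, and $\pi'_{j+1}=\pi_{j+1}/(1+\pi_{j+1})$ otherwise. By induction, $\pi_j$ is within an absolute factor of $P^{-\rho_j}$. The corresponding minimum on the left is within an absolute factor of $P^{-\lambda_j}$.

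The sum of the two minima is $V_{\tau,j}^{-1}$. Therefore the right side of (4) equals $\log P$ times the largest level in $\mathcal S$, up to an absolute constant. For the limit, take $P=2^m$ and $\delta=m^{-2}$, and apply the Borel–Cantelli lemma. ∎

*Corollary 3.* Let $\alpha\le1$. By averaging, we may give the two chains of each shape the same rate. From (11):

- A chain with both ends free has levels $1,\ \alpha,\ (2\alpha-1)^+,\ (3\alpha-2)^+,\ (4\alpha-3)^+$, truncated to its number of slots.
- A chain with a silent left end has a slot of level zero, and hence rate zero.
- The length-1 chain with a silent right end has level $1-\alpha$. The length-2 chain with a silent right end has a slot of level at most $1-\alpha$, so its rate can be transferred to the length-1 chain.

By (6) and (7), a pair chain contributes its rate once to the secure sum, a chain of length 3 or 4 contributes twice, and a single chain does not contribute. The rate of the length-4 chain can thus be transferred to the length-3 chain.

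Let $p$, $c$ and $b$ be the rates of the length-1 chain with a silent right end, the pair chain and the length-3 chain. We must maximize $2(p+c+2b)$, subject to the slots of level at most $x$ having total rate at most $x$, for every $x\ge0$. Three of these constraints are

$$p\le1-\alpha,\qquad p+c+2b\le\max\{1-\alpha,2\alpha-1\},\qquad p+3c+4b\le1.$$

They imply $2(p+c+2b)\le\min\{2\max\{1-\alpha,2\alpha-1\},\,2-\alpha\}$, which is the claimed value. It is attained with $p=1-\alpha$ and

$$(c,b)=(0,0),\quad(3\alpha-2,\,0),\quad(4-5\alpha,\,4\alpha-3),\quad(0,\,\alpha/4)$$

on the intervals $[0,\frac23]$, $[\frac23,\frac34]$, $[\frac34,\frac45]$ and $[\frac45,1]$, respectively. Substitution verifies the remaining constraints, namely $p+2c+3b\le\alpha$ for $\alpha\ge\frac23$ and $p+b\le3\alpha-2$ for $\alpha\ge\frac34$. Exchanging the two receivers gives the formula for $\alpha>1$. ∎

## References

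[1] C. E. Shannon, "Communication theory of secrecy systems," *Bell Syst. Tech. J.*, 1949.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, 1975.

[3] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, 1978.

[4] R. Liu, I. Marić, P. Spasojević and R. D. Yates, "Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions," *IEEE Trans. Inf. Theory*, 2008.

[5] R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[6] S. Karmakar and M. K. Varanasi, "The capacity region of the MIMO interference channel and its reciprocity to within a constant gap," arXiv:1102.0267.

[7] U. Niesen and M. A. Maddah-Ali, "Interference alignment: From degrees-of-freedom to constant-gap capacity approximations," arXiv:1112.4879.

[8] L. Zhou and W. Yu, "On the capacity of the $K$-user cyclic Gaussian interference channel," arXiv:1010.1044.

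[9] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, 2008.

[10] X. He and A. Yener, "Secure degrees of freedom for Gaussian channels with interference: Structured codes outperform Gaussian signaling," arXiv:0905.2638.

[11] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," arXiv:1209.5370.

[12] M. Nafea and A. Yener, "Secure degrees of freedom for the MIMO wire-tap channel with a multi-antenna cooperative jammer," arXiv:1512.07290.

[13] P. Mukherjee and S. Ulukus, "Secure degrees of freedom of the multiple access wiretap channel with multiple antennas," *IEEE Trans. Inf. Theory*, 2018.

[14] K. Banawan and S. Ulukus, "Secure degrees of freedom region of static and time-varying Gaussian MIMO interference channel," *IEEE Trans. Inf. Theory*, 2019.

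[15] Z. Wang, M. Xiao, M. Skoglund and H. V. Poor, "Secure degrees of freedom of wireless X networks using artificial noise alignment," arXiv:1410.5009.

[16] J. Chen, "On the optimality of secure communication without using cooperative jamming," arXiv:1706.06220.

[17] J. Chen, "Secure communication over interference channel: To jam or not to jam?" arXiv:1810.13256.

[18] R. Fritschek and G. Wunder, "On the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper: Achievable schemes and upper bounds," arXiv:1712.04274.

[19] J. Chen and C. Geng, "Optimal secure GDoF of symmetric Gaussian wiretap channel with a helper," arXiv:1812.10457.

[20] B. Yuan, H. Sun and S. A. Jafar, "Replication-based outer bounds and the optimality of 'half the cake' for rank-deficient MIMO interference networks," arXiv:1510.05725.

[21] C. Wang, T. Gou and S. A. Jafar, "Subspace alignment chains and the degrees of freedom of the three-user MIMO interference channel," arXiv:1109.4350.

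[22] C. M. Ringel, "The indecomposable representations of the dihedral 2-groups," *Math. Ann.*, 1975.

[23] W. Banaszczyk, "New bounds in some transference theorems in the geometry of numbers," *Math. Ann.*, 1993.

[24] C. L. Siegel, "A mean value theorem in geometry of numbers," *Ann. of Math.*, 1945; C. A. Rogers, "Mean values over the space of lattices," *Acta Math.*, 1955.

[25] M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, 2014.

[26] J. Håstad, R. Impagliazzo, L. A. Levin and M. Luby, "A pseudorandom generator from any one-way function," *SIAM J. Comput.*, 1999.
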